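# Sharp dispersive estimates for periodic and limit-periodic Jacobi operators on the half-line and the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $q$-periodic Jacobi operator on $\mathbb N$ or $\mathbb Z$ we prove $\|e^{-itH}P_c\|_{\ell^1\to\ell^\infty}\le Cq^{2/3}(wt)^{-1/3}$, where $w$ is the length of the shortest band and $C$ is absolute. This is optimal up to a power of $q$. On the half-line we find the exact decay rate for every polynomial weight. For limit-periodic operators in the Pastur–Tkachenko class we replace the known loss $t^\varepsilon$ by $C^{\log^*t}$. We show that a loss cannot always be avoided, however fast the periodic approximation is.

## 1. Introduction

Let $(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}$ act on $\ell^2(\mathbb Z)$, with bounded real coefficients and $\inf a_n>0$. Let $J_+$ be its restriction to $\mathbb N=\{1,2,\dots\}$, and let $P_c$ be the projection onto the continuous subspace. Put
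$$D_J(t)=\max\big\{\|e^{-itJ}\|_{\ell^1\to\ell^\infty},\ \|e^{-itJ_+}P_c\|_{\ell^1\to\ell^\infty}\big\}.$$
If $J$ has period $q$, not necessarily minimal, its spectrum $\Sigma$ consists of $q$ bands, which may touch. We write $w=w(J)$ for the length of the shortest one. On $\mathbb N$ we set $\|u\|_{\ell^p_\sigma}=\|n^\sigma u_n\|_{\ell^p}$.

### Previous results

* Sagiv, Kassem and Weinstein [SKW] proved, for periodic $J_+$, the rate $t^{-1/2}$ from $\ell^1_1$ to $\ell^\infty_{-1}$. From $\ell^1$ to $\ell^\infty$ they obtained $t^{-1/3}$ under a nondegeneracy condition, and $t^{-1/(q+1)}$ when $q$ is even and all gaps are open.
* Damanik, Fillman and Young [DFY] showed that the nondegeneracy condition always holds, and proved the rate $t^{-1/3}$ on $\mathbb Z$. So the exponent $1/3$ for periodic operators is known.
* For the half-line SSH model ($q=2$, $b=0$), [KSW] gives the rate $t^{-1/3}$ from $\ell^1_1$ to $\ell^\infty$, with an explicit constant that blows up as the gap closes.
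* Black, Damanik, Fillman and Young [BDFY] bounded the constant on $\mathbb Z$ by $e^{Cq}$. They deduced the rate $t^{-1/3+\varepsilon}$ on $\mathbb Z$ for the Pastur–Tkachenko class. Bambusi and Zhao [BZ] had obtained $t^{-1/3+\varepsilon}$ for small analytic quasi-periodic potentials.

### New results

**Theorem 1.** There are absolute constants $c,C>0$ such that, for every $q$-periodic $J$ and $H\in\{J,J_+\}$,
$$c\,q^{-1}w^{-1/3}\le\sup_{t>0}\,t^{1/3}\|e^{-itH}P_c\|_{\ell^1\to\ell^\infty}\le C\,q^{2/3}w^{-1/3}.$$

The bound is uniform as gaps close and as eigenvalues approach the bands. Since $w\ge e^{-Cq}$, with $C$ depending only on bounds for $a,1/a,b$, it contains the periodic estimate of [BDFY].

An *edge* is an endpoint of a component of $\Sigma$. Call an edge $\lambda$ *resonant* if it is an eigenvalue of $J$ restricted to $\{1,\dots,q-1\}$. Equivalently, the solution of $Ju=\lambda u$ with $u_0=0$, $u_1=1$ is bounded.

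**Theorem 2.** Let $J$ be periodic. Put $r_*=1/2$ if some edge is resonant, and $r_*=3/2$ otherwise. Then for every $\sigma\ge0$,
$$0<\limsup_{t\to\infty}\ t^{\min\{1/3+\sigma,\ r_*\}}\,\|e^{-itJ_+}P_c\|_{\ell^1_\sigma\to\ell^\infty_{-\sigma}}<\infty .$$

Thus the rate $t^{-1/2}$ of [SKW] needs only the weight $\sigma=1/6$. With their weight $\sigma=1$, the exact nonresonant rate is $t^{-4/3}$.

In the next two theorems, $J_n$ ($n\ge0$) has period $q_n$, with $q_n\mid q_{n+1}$ and $q_n<q_{n+1}$. We write $\log^*t$ for the number of logarithms needed to bring $t$ below $1$. The function $C^{\log^*t}$ grows more slowly than every fixed iterate of the logarithm.

**Theorem 3.** There are absolute constants $C,\tau_0$ such that the following hold for $t\ge3$.

(a) Suppose $\|J_n\|\le1/2$ (a normalization) and $\|J-J_n\|\le(w(J_0)/q_{n+1})^{\tau}$ for all $n$, where $\tau\ge\tau_0$. Then
$$D_J(t)\le C_J\,(\log t)^{C/\log\tau}\,t^{-1/3}.$$

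(b) Suppose $J$ is in the Pastur–Tkachenko class, that is, $e^{\eta q_{n+1}}\|J-J_n\|\to0$ for every $\eta>0$. Then
$$D_J(t)\le C_J\,C^{\log^*t}\,t^{-1/3}.$$

**Theorem 4.** Let $\varepsilon:\mathbb N\to(0,\infty)$ be arbitrary. Every norm neighbourhood of a periodic Jacobi operator contains non-periodic operators $J$, with approximants satisfying $\|J-J_n\|\le\varepsilon(q_{n+1})$, of each of these two types:

(i) $\sup_{t>0}t^{1/3}D_J(t)<\infty$;

(ii) $\limsup_{t\to\infty}t^{1/3}\|e^{-itJ}\|_{\ell^1\to\ell^\infty}=\limsup_{t\to\infty}t^{1/3}\|e^{-itJ_+}P_c\delta_1\|_\infty=\infty$.

So the factor $C^{\log^*t}$ cannot be deleted. We do not determine the optimal unbounded factor, nor the optimal power of $q$ in Theorem 1. The examples in Theorem 4 are not claimed to have $a_n\equiv1$.

The symbols $\lesssim$ and $\asymp$ always involve absolute constants. For an interval $U$ we write $\|f\|_U=\sup_U|f|+\int_U|f'|$, taken over the interior of $U$. This norm is submultiplicative.

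## 2. Floquet theory

In Sections 2–5, $J$ has period $q$. The facts preceding Lemma 2.1 are standard; see [Si, Ch. 5] and [Te, Ch. 7].

Let $\Delta$ be the discriminant. Let $I_j=[\alpha_j,\beta_j]$ be the bands in increasing order, and $w_j=|I_j|$. The zeros of $\Delta'$ are $c_i\in[\beta_i,\alpha_{i+1}]$, and $c_i$ is interior when the gap is open. On each band write $\Delta=2\cos\varphi$ with $\varphi\in[0,\pi]$, and put
$$\rho(x)=\frac{|\varphi'(x)|}{q}=\frac{\prod_{i<q}|x-c_i|}{\prod_{i\le q}|(x-\alpha_i)(x-\beta_i)|^{1/2}},\qquad k(x)=\int_{\Sigma\cap(-\infty,x]}\rho .\tag{2.1}$$
Then $\int_{I_j}\rho=\pi/q$. Let $E(k)$ be the inverse of $k$ on the bands. These functions $\rho,k,E$ do not depend on the choice of period. If $J,\tilde J$ have a common period, the min–max principle for the Floquet matrices gives $|E(k)-\tilde E(k)|\le\|J-\tilde J\|$.

For $x$ inside a band, let $\psi$ solve $J\psi=x\psi$ with
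$$\psi_{n+q}=e^{i\varphi}\psi_n,\qquad\sum_{n=1}^q|\psi_n|^2=1,\qquad\psi_0>0 .$$
The diagonal resolvent entry $G_n(z)=\langle\delta_n,(J-z)^{-1}\delta_n\rangle$ satisfies
$$G_n(x+i0)=iq\rho|\psi_n|^2,\qquad|\psi_n|^2=\frac1q\prod_{i<q}\frac{x-\mu_i}{x-c_i}.\tag{2.2}$$
Here $\mu_i=\mu_i(n)\in[\beta_i,\alpha_{i+1}]$ are the eigenvalues of $J$ restricted to $\{n+1,\dots,n+q-1\}$. They include all zeros of $G_n$. Moreover
$$\begin{aligned}\langle\delta_n,f(J)\delta_m\rangle&=\frac q\pi\int_\Sigma f\,\operatorname{Re}(\psi_n\bar\psi_m)\,\rho\,dx,\\ \langle\delta_n,f(J_+)P_c\delta_m\rangle&=\frac q\pi\int_\Sigma f\,\operatorname{Re}(\psi_n\bar\psi_m-\psi_n\psi_m)\,\rho\,dx .\end{aligned}\tag{2.3}$$
The second formula comes from the identity $G^+_{nm}=G_{nm}-G_{n0}G_{0m}/G_{00}$ for the resolvent entries. Put $p_j(n)=\langle\delta_n,1_{I_j}(J)\delta_n\rangle$. Then $\sum_jp_j(n)=\sum_{n=1}^qp_j(n)=1$.

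The Lyapunov exponent $L(z)=\frac1\pi\int_\Sigma\log|z-x|\,\rho\,dx+\text{const}$ is the Green function of $\mathbb C\setminus\Sigma$ with pole at infinity. It is continuous, nonnegative, and zero on $\Sigma$. The eigenvalues $\lambda$ of $J_+$ lie in the open gaps, at most one in each. Their eigenvectors satisfy $|u_{n+q}|=e^{-qL(\lambda)}|u_n|$.

**Lemma 2.1.** In the interior of $\Sigma$,
$$\rho^{(p)}(x)=\frac{(p+1)!}{\pi}\int_{\mathbb R}\frac{L(y)\,dy}{(y-x)^{p+2}}\qquad(p\ge0).\tag{2.4}$$
In particular $\rho$ and $\rho''$ are convex on each component. Also $\rho''\ge\rho^3/4$. If $\|J\|\le1/2$, then $\rho\ge1/2$.

Formula (2.4) is used in [DFY], and [BDFY] proves a sharper lower bound for $\rho''$. We include a short proof of what we need.

*Proof.* In the upper half-plane, $L$ is the Poisson integral of its boundary values. Computing $\partial_hL(x+ih)$ in two ways gives
$$\frac1\pi\int_\Sigma\frac{h\,\rho(y)\,dy}{(y-x)^2+h^2}=\frac1\pi\int L(y)\frac{(y-x)^2-h^2}{((y-x)^2+h^2)^2}\,dy .$$
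Letting $h\downarrow0$ gives (2.4). The kernel on the right lies between $(y-x)^{-2}-3h^2(y-x)^{-4}$ and $(y-x)^{-2}$. So the right side lies in $[\rho-h^2\rho''/2,\ \rho]$. The left side is at most $1/h$, and the choice $h=2/\rho$ gives $\rho''\ge\rho^3/4$. If $\|J\|\le1/2$ and $h=1$, the left side is at least $1/2$. ∎

## 3. Universal estimates on one band

The estimates of this section depend neither on the period nor on the coefficients.

**Lemma 3.1.** Let $F$ be a Herglotz function with continuous boundary values in $i(0,\infty)$ on $I=(\alpha,\beta)$. Let $x_0$ be the midpoint of $I$, and $S=\int_I|F|$. Then
$$|F(x_0)|\asymp|F(x_0+i|I|)|\asymp \frac S{|I|},\qquad|F(\beta+ir)|\lesssim \frac S{\sqrt{r|I|}}\quad(0<r\le|I|).$$

*Proof.* Take $I=(-1,1)$. By reflection, $-iF$ extends with positive real part to $\mathbb C\setminus(\mathbb R\setminus I)$. The map $\zeta=\sqrt{(1+z)/(1-z)}$ sends this domain onto the right half-plane. The Schwarz lemma gives
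$$|F(z)/F(0)|^{\pm1}\le|1+\zeta|^2/\operatorname{Re}\zeta .$$
The right side is $\lesssim(1-x^2)^{-1/2}$ on $I$, is bounded at $z=2i$, and is $\lesssim r^{-1/2}$ at $z=1+ir$. ∎

Fix a band $I_j$ with midpoint $x_0$. We work on its right half, where $y=\beta_j-x\in(0,w_j/2]$. The left half is symmetric. Put
$$\gamma=\alpha_{j+1}-\beta_j,\qquad d=c_j-\beta_j,\qquad g=\min(\gamma,w_j),\qquad V_j=qw_j,$$
with $\gamma=d=\infty$ if $j=q$.

**Lemma 3.2.** For $j<q$ we have $\beta_{j+1}-\beta_j\gtrsim w_j$ and $d\ge g/4$.

*Proof.* Apply Lemma 3.1 on $I_j$ to
$$F=\sum_{n=1}^qG_n=\frac q\pi\int_\Sigma\frac{\rho\,dx}{x-z},$$
for which $S=\pi$. Suppose $r=\beta_{j+1}-\beta_j\le w_j$. The band $I_{j+1}$ contributes at least $1/(2r)$ to $\operatorname{Im}F(\beta_j+ir)$. Hence $1/r\lesssim(rw_j)^{-1/2}$, which proves the first claim.

For the second, assume $\gamma>0$. The logarithmic derivative of
$$\frac{\Delta-2}{\Delta+2}=\prod_i\Big(\frac{x-\beta_i}{x-\alpha_i}\Big)^{\pm1}$$
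is $\sum_i\pm\int_{I_i}(x-u)^{-2}du$, and it vanishes at $c_j$. Bounding the $j$th term by the sum of the others gives
$$\frac1d-\frac1{d+w_j}\le\frac1{d+w_j}+\frac1{\gamma-d}.$$
So either $d\ge\gamma/2$, or $1/d\le2/w_j+2/\gamma\le4/g$. ∎

**Lemma 3.3.** On the right half of $I_j$ we have $\rho\asymp V_j^{-1}\sqrt{1+g/y}$. There is an absolute $C_1$ such that $|\rho'|/\rho^3\gtrsim V_j$ at every point of $I_j$ where $\rho\ge C_1/V_j$.

*Proof.* Group the terms of the logarithmic derivative of (2.1) by gaps, including the two unbounded gaps. Each group is bounded in modulus by the integral of $(x-u)^{-2}$ over its gap. By Lemma 3.2, all gaps except the one starting at $\beta_j$ are at distance $\gtrsim w_j$ from $x$. Therefore
$$\Big|\frac{\rho'}\rho-\frac1{2y}-\frac1{2(y+\gamma)}+\frac1{y+d}\Big|\lesssim\frac1{w_j}.$$
Lemma 3.1 gives $\rho(x_0)\asymp1/V_j$. Integrating from $x_0$, and using $g/4\le d\le\gamma$, gives the first claim.

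If $\rho\ge C_1/V_j$ with $C_1$ large, then $y/g$ is small, so $\rho'/\rho\ge1/(4y)$. Hence $\rho'/\rho^3\gtrsim V_j^2/(y+g)\gtrsim V_j$. ∎

**Lemma 3.4.** For $0\le n<q$ we have $\|\psi_n\|_{I_j}^2\lesssim p_j(n)$.

*Proof. The modulus.* By (2.2) and Lemma 3.1 applied to $G_n$, we have $|\psi_n(x_0)|^2\asymp p_j(n)$. On the right half of the band, write
$$|\psi_n|^2=f(y)h(x),\qquad f(y)=\frac{y+e}{y+d},\qquad e=\mu_j-\beta_j\in[0,\gamma],$$
with $f=1$ if $j=q$. As in Lemma 3.3, $|h'/h|\lesssim1/w_j$.

The function $f$ is monotone, and $f(y)\lesssim f(w_j/2)$. Indeed, if $\gamma\le w_j$, then $f\le4$ and $f(w_j/2)\ge1/3$. If $\gamma>w_j$, then $d\ge w_j/4$, so $f(y)\le3f(w_j/2)$. Thus the supremum and the variation of $|\psi_n|$ are $\lesssim p_j(n)^{1/2}$.

*The argument.* It remains to show that $\omega_n=\arg\psi_n$ has variation $\lesssim1$. Put
$$R_n=\operatorname{Re}\frac{a_n\psi_{n+1}}{\psi_n},\qquad W=a_n\operatorname{Im}(\psi_{n+1}\bar\psi_n),\qquad Q_n=a_n(\bar\psi_n\psi_{n+1}'-\bar\psi_{n+1}\psi_n').$$
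The Wronskian $W$ is independent of $n$. Differentiating $J\psi=x\psi$ gives $Q_n-Q_{n-1}=|\psi_n|^2$. Direct calculation gives $\operatorname{Re}Q_n=|\psi_n|^2R_n'-2W\omega_n'$. Since $\omega_0=0$,
$$2W\omega_n'=|\psi_n|^2R_n'-|\psi_0|^2R_0'-\sum_{i=1}^n|\psi_i|^2 .$$
Taking $n=q$ gives
$$2W\varphi'=-1.\tag{3.1}$$
By (2.2) it follows that $|\omega_n'|\le|\varphi'|+|G_nR_n'|+|G_0R_0'|$. So it suffices to prove $\int_{I_j}|G_nR_n'|\lesssim1$.

Let $\Psi^\pm$ be the Weyl solutions, square summable at $\pm\infty$, and put $M_n^\pm=a_n\Psi^\pm_{n+1}/\Psi_n^\pm$. The functions $M_n^-$ and $-M_n^+$ are Herglotz, and their sum is $-1/G_n$. The $M_n^\pm$ are the two roots of a quadratic equation with polynomial coefficients, and they are complex conjugates on the bands. So $2R_n=M_n^++M_n^-$ is rational, and it equals $z+O(1)$ at infinity.

Let $m_i\ge0$ be the point mass at $\mu_i$ in the Herglotz representation of $-1/G_n$. This is the sum of the point masses of $M_n^-$ and $-M_n^+$. The poles of $2R_n$ are real and simple, and their residues are the differences of those masses. Therefore
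$$2|R_n'(x)|\le1+\sum_i\frac{m_i}{(x-\mu_i)^2}.$$
For each of the at most two gaps adjacent to $I_j$, if $m_i>0$ then
$$m_i\int_{I_j}\frac{|G_n|\,dx}{(x-\mu_i)^2}\le\pi m_i\lim_{h\downarrow0}\frac{\operatorname{Im}G_n(\mu_i+ih)}h=\pi .$$
For the other gaps, Lemma 3.2 gives $|x-\mu_i|\gtrsim|z_0-\mu_i|$ on $I_j$, where $z_0=x_0+iw_j$. Their terms, together with the constant $1$, therefore sum to
$$\lesssim\frac{\operatorname{Im}(-1/G_n(z_0))}{w_j}\le\frac1{w_j|G_n(z_0)|}\asymp\Big(\int_{I_j}|G_n|\Big)^{-1},$$
by Lemma 3.1. ∎

Lemmas 3.3 and 3.4 give, for every interval $U$,
$$\int_{U\cap I_j}\rho\lesssim\frac1q\sqrt{|U|/w_j},\qquad\langle\delta_n,1_U(J)\delta_n\rangle\lesssim\sqrt{|U|/w}.\tag{3.2}$$

## 4. Proof of Theorem 1

Let $\rho_j=\inf_{I_j}\rho$. Then $\rho_j\asymp1/V_j$ and $\rho_jw_j\le\pi$. Define
$$\kappa=(\rho^4/\rho'')^{1/3}\le(4\rho)^{1/3},\qquad Z_j(\theta)=\{x\in(\alpha_j,\beta_j):|\rho'(x)|\le\theta\}.$$
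By convexity, $Z_j(\theta)$ is an interval, possibly empty. Suprema over the empty set are zero.

**Lemma 4.1.** Let $0<\theta\le\rho_j^2/5$ and $Z=Z_j(\theta)$. Then $\rho\le2\rho_j$ on $Z$. For all $\xi\in\mathbb R$ and $t>0$,
$$\Big|\int_{I_j}e^{i(\xi k(x)-tx)}f\rho\,dx\Big|\lesssim t^{-1/3}\|f\|_Z\sup_Z\kappa+(\theta V_j^3t)^{-1/2}\|f\|_{I_j}.$$

*Proof.* On $Z$, convexity gives $\rho\le\rho_j+\theta w_j\le2\rho_j$. Change variables to $k$. The phase becomes $\xi k-tE(k)$, and
$$E''=-\frac{\rho'}{\rho^3},\qquad E'''=\frac{3\rho'^2-\rho\rho''}{\rho^5}.$$
On $Z$ we have $3\rho'^2\le3\rho^4/25\le\rho\rho''/2$, so $|E'''|\ge\kappa^{-3}/2$.

The complement of $Z$ has at most two components, and there $|E''|\gtrsim\theta V_j^3$. This is immediate where $\rho\le C_1/V_j$. Elsewhere Lemma 3.3 gives $|E''|\gtrsim V_j\gtrsim\theta V_j^3$. Apply van der Corput's lemma [St, Ch. VIII, §1] on each of these intervals. ∎

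*Upper bound.* Write $n=q\ell+r$ and $m=q\ell'+r'$ with $0\le r,r'<q$. Then $\psi_n=e^{i\ell\varphi}\psi_r$, and $\varphi$ is affine in $k$ on each band. By (2.3), the contribution of $I_j$ to the $(n,m)$ entry of either propagator is a combination of at most four integrals as in Lemma 4.1. The amplitude is $f=q\psi_r\psi_{r'}$, with some factors conjugated. By Lemma 3.4, $\|f\|_{I_j}\lesssim q\sqrt{p_j(r)p_j(r')}$.

Use Lemma 4.1 with $\theta=\rho_j^2/5$ when $V_jt\ge1$, and the trivial bound otherwise. The entry is then
$$\lesssim\sum_jq\sqrt{p_j(r)p_j(r')}\,(qw_jt)^{-1/3}\le q^{2/3}(wt)^{-1/3},$$
by Cauchy–Schwarz.

*Lower bound.* Let $M$ be the supremum in Theorem 1. Let $\nu_n$ be the spectral measure of $H$ and $P_c\delta_n$, and let $I_j$ be a shortest band. Testing against a Fejér kernel gives
$$\nu_n(I_j)\lesssim w\int_{|t|\le1/w}|\hat\nu_n(t)|\,dt\lesssim Mw^{1/3}.$$
Some $n$ has $p_j(n)\ge1/q$, which settles the case $H=J$. For $H=J_+$, formula (2.3) and the Riemann–Lebesgue lemma give $\nu_{n+q\ell}(I_j)\to p_j(n)$ as $\ell\to\infty$. ∎

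## 5. Wave fronts and the proof of Theorem 2

Write $K_+(n,m)=\langle\delta_n,e^{-itJ_+}P_c\delta_m\rangle$. In this section, $O$-terms may depend on $J$.

Call an interior point $x$ of $\Sigma$ a *front point of level $s$* if $\rho'(x)=0$ and $\rho(x)=s$. Each component of $\Sigma$ contains exactly one front point, since $\rho$ is strictly convex and blows up at the edges.

**Lemma 5.1.** Let $x_1,\dots,x_m$ be distinct front points of the same level $s$. Along a sequence of times $t=qs\ell\to\infty$ with $\ell\in\mathbb N$, both $\|e^{-itJ}\|_{\ell^1\to\ell^\infty}$ and $a_0s|K_+(q\ell,1)|$ are $\gtrsim t^{-1/3}\sum_i\kappa(x_i)$.

*Proof.* Let $T=\frac1\pi\int_\Sigma e^{-itx}\cos(\ell\varphi)\rho\,dx$. By (2.3), $T$ is the average over $r$ of $\langle\delta_{r+q\ell},e^{-itJ}\delta_r\rangle$. By (2.3), (3.1) and an integration by parts on each band,
$$K_+(q\ell,1)=-\frac1{\pi a_0}\int_\Sigma e^{-itx}\operatorname{sgn}(\varphi')\sin(\ell\varphi)\,dx=\frac{iq\ell}{a_0t}\,T .$$
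So it suffices to bound $|T|$ from below. For even $\ell$ and $t=qs\ell$,
$$T=\frac1{2\pi}\sum_\pm\int_0^\pi e^{iq\ell(\pm k-sE(k))}dk .$$
The function $E$ is analytic on the closed $k$-interval of each component, and $E'=0$ at its ends. So the ends are not stationary. The degenerate stationary points are exactly the front points of level $s$, and there $|E'''|=\kappa^{-3}$. Stationary phase gives
$$T=2^{1/3}\mathrm{Ai}(0)\,t^{-1/3}\sum_x\kappa(x)e^{iq\ell(k(x)-sx)}+O(t^{-1/2}),$$
summed over all front points of level $s$. By Dirichlet's simultaneous approximation theorem, all the exponentials tend to $1$ along some sequence of even $\ell\to\infty$. ∎

*Upper bound in Theorem 2.* It suffices to prove, for $t\ge1$,
$$|K_+(n,m)|\le C_J\,t^{-1/3}\min(1,nm/t)^{r_*-1/3}.$$
By Theorem 1 we may assume $n+m\le\delta t$, for a small fixed $\delta>0$. In that range we show that $K_+=O(t^{-1/2})$ always, and that $K_+=O(nm\,t^{-3/2})$ if no edge is resonant. Together with Theorem 1, this gives the claim. Use a smooth partition of unity to separate small neighbourhoods of the edges.

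*Away from the edges.* At a closed gap $\mu_i=c_i$. So $G_n(x+i0)$ is analytic and nonzero there, and $R_n$ has no pole. Hence $M_n^+=R_n+1/(2G_n)$ is analytic throughout the interior of $\Sigma$, and so is $\psi_0\Psi_n^+/\Psi_0^+$. On each band this solution is $\psi$ or $\bar\psi$, so it may replace $\psi$ in (2.3). Its Floquet multiplier is $(-1)^qe^{iqk}$.

We obtain integrals with phases $\xi k(x)-tx$, where $|\xi|\le n+m$, and with amplitudes from a finite family of smooth compactly supported functions. For small $\delta$, two integrations by parts give $O(t^{-2})$.

*Near an edge $\lambda$.* Use the coordinate $u=|\varphi-\varphi(\lambda)|$. Since $\Delta'(\lambda)\ne0$, the function $x(u)$ extends to an even analytic function with $x''(0)\ne0$.

The Floquet matrix has an analytic unit eigenvector near $u=0$. Its entry at site $0$ has the form $u^ph(u)$ with $h(0)\neq0$. Multiplying the eigenvector by $|h|/h$ shows that $\psi$ continues analytically from $u>0$ across $0$.

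Put $v_n=\operatorname{Im}\psi_n$. Since $v_0=0$, the ratio $v_n/v_1$ is a polynomial in $x$. By (3.1),
$$v_1^2=\frac{x'(u)^2}{4a_0^2\psi_0^2}.$$
By (2.2), $\psi_0^2$ is a rational function of $x$. It has a simple zero at $\lambda$ if $\lambda$ is resonant, and is finite and nonzero there otherwise. It follows that $v_nv_m$ is even in $u$, and that
$$v_1(0)\ne0\ \text{ if $\lambda$ is resonant},\qquad v_1(0)=0\ne v_1'(0)\ \text{ otherwise}.\tag{5.1}$$
The edge contributes $\frac1\pi\int_{\mathbb R}e^{-itx(u)}\chi v_nv_m\,du$, where $\chi$ is an even cutoff.

Following [EKT], we use the algebra norm $\|f\|_{\mathcal A}=|\nu|(\mathbb R)$ for $f=\int e^{i\xi u}d\nu(\xi)$. By van der Corput's lemma, $\int e^{-itx(u)}f\,du=O(t^{-1/2}\|f\|_{\mathcal A})$ for $f$ supported near $0$. After multiplying $v_n$ by a fixed larger cutoff, we have $\|v_n\|_{\mathcal A}=O(1)$ and $\|v_n'\|_{\mathcal A}=O(n)$. This gives the bound $O(t^{-1/2})$.

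If $\lambda$ is not resonant, then $v_n/u=\int_0^1v_n'(hu)\,dh$ also has norm $O(n)$. Integrate by parts once, and put $\chi_1=\chi u/x'$. This produces a factor $1/t$ and the amplitude
$$\Big(\chi_1\frac{v_nv_m}u\Big)'=\chi_1'v_n\frac{v_m}u+\chi_1\Big(v_n'\frac{v_m}u+\frac{v_n}uv_m'-\frac{v_n}u\frac{v_m}u\Big),$$
whose norm is $O(nm)$. The contribution is therefore $O(nm\,t^{-3/2})$.

*Lower bound in Theorem 2.* By Lemma 5.1, the weighted norm is not $o(t^{-1/3-\sigma})$. By (5.1) and stationary phase,
$$K_+(1,1)=t^{-r_*}\Big(\sum_\lambda C_\lambda e^{-it\lambda}+o(1)\Big),$$
where the $C_\lambda$ are not all zero. A nonzero trigonometric polynomial does not tend to zero. So the norm is not $o(t^{-r_*})$ either. ∎

## 6. Limit-periodic operators

From now on all operators have norm at most $1/2$. Thus $\rho\ge1/2$, $\rho''\ge1/32$ and $qw\le1$. For a periodic operator with a chosen period, define
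$$A(J)=q\max_{j,n}p_j(n)\ge1,\qquad\Gamma(J,\theta)=\sum_j\sup_{Z_j(\theta)}\kappa,$$
$$\Gamma^*(J,\theta)=\sum_jq\max_{0\le r<q}\|\psi_r\|^2_{Z_j(\theta)}\sup_{Z_j(\theta)}\kappa .$$
By Lemma 3.4, $\Gamma^*\lesssim A\Gamma$.

Let $X_*$ be a large absolute constant. If $X\ge X_*$ and $w\ge1/X$, the argument of Section 4 with $\theta=X^{-2}$ gives
$$D_J(t)\lesssim\Gamma^*(J,X^{-2})\,t^{-1/3}+X^3t^{-1/2}.\tag{6.1}$$
The next lemma shows that a polynomially small perturbation multiplies $A(1+\Gamma)$ by at most an absolute constant, however many gaps it opens.

**Lemma 6.1.** Let $J,\tilde J$ have periods $q\mid\tilde q$. Suppose $X\ge X_*$, $w,\tilde w\ge1/X$ and $\|J-\tilde J\|\le X^{-110}$. Put $\theta=X^{-2}$.

(a) $A(\tilde J)\lesssim A(J)$.

(b) The entries of $e^{-itJ}-e^{-it\tilde J}$ and of $e^{-itJ_+}P_c-e^{-it\tilde J_+}\tilde P_c$ are $\lesssim tX^{-110}+X^{-34}$ in modulus.

(c) Suppose $x\in\tilde Z_i(\theta)$ and $\tilde\kappa(x)>1/X$. Then $\tilde I_i$ contains a point $x'$ of some $Z_j(2\theta)$ with $\tilde\kappa(x)\lesssim\kappa(x')$.

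(d) $\Gamma(\tilde J,\theta)\lesssim1+\Gamma(J,2\theta)$.

*Proof.* Note that $\tilde q\le X$. Put $h=X^{-73}$, so that $\sqrt{hX}=X^{-36}$.

For a union $S$ of $m$ intervals, let $f_S$ be the indicator of the $2h$-neighbourhood of $S$, mollified at scale $h$. It equals $1$ within distance $h$ of $S$, and vanishes beyond distance $3h$. Since $\|\widehat{f_S'}\|_1\lesssim m/h$, Duhamel's formula gives, for bounded self-adjoint $H,H'$,
$$\|f_S(H)-f_S(H')\|\lesssim m\|H-H'\|/h.\tag{6.2}$$

(a) Let $I'$ be the $i$th band of $J$ regarded as $\tilde q$-periodic. Its endpoints are within $X^{-110}$ of those of $\tilde I_i$. By (2.3) and Lemma 3.4, $\langle\delta_n,1_{I'}(J)\delta_n\rangle\lesssim A(J)/\tilde q$. Using (6.2) and (3.2),
$$\tilde p_i(n)\le\langle\delta_n,f_{I'}(\tilde J)\delta_n\rangle\lesssim A(J)/\tilde q+X^{-36}\lesssim A(J)/\tilde q .$$

(b) On the line this is Duhamel's formula. On the half-line, take $f=f_\Sigma$. It equals $1$ on $\Sigma\cup\tilde\Sigma$, and is supported within distance $4h$ of each of these sets.

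Let $u$ be a normalized eigenvector of $J_+$ with eigenvalue $\lambda\in\operatorname{supp}f$. The function $L$ is at most the Green function of the nearest band. Hence
$$\|u\|_\infty^2\le1-e^{-2qL(\lambda)}\lesssim X\sqrt{hX}.$$
There are fewer than $X$ such eigenvalues. Therefore
$$\big\|e^{-itJ_+}\big(f(J_+)-P_c\big)\big\|_{\ell^1\to\ell^\infty}\lesssim X^{-34}.\tag{6.3}$$
The same holds for $\tilde J_+$. Now apply (6.2) and Duhamel's formula.

(c) We first compare the Lyapunov exponents. Let $U(z)=\frac1\pi\int_0^\pi\log|z-E(k)|\,dk$. For real $y$ we have $|U-\tilde U|(y+ih)\le X^{-110}/h$. By (3.2),
$$0\le U(y+ih)-U(y)=\frac1{2\pi}\int_\Sigma\log\Big(1+\frac{h^2}{(y-u)^2}\Big)\rho(u)\,du\lesssim\sqrt{hX},$$
and likewise for $\tilde U$. The functions $L-U$ and $\tilde L-\tilde U$ are constant, and $L=\tilde L=0$ on $\Sigma\cap\tilde\Sigma\ne\emptyset$. So
$$\sup_{\mathbb R}|L-\tilde L|\lesssim X^{-36}.\tag{6.4}$$

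Lemma 4.1 gives $\tilde\rho(x)\le2\pi X$. Hence $\tilde\kappa(x)>1/X$ forces $\tilde\rho''(x)\le X^8$. At the midpoint of $\tilde I_i$, (2.4) gives $\tilde\rho''\le24X^2\tilde\rho\lesssim X^3$. By convexity, $\tilde\rho''\le X^8$ between $x$ and the midpoint.

Put $r=X^{-11}$. Choose $x'$ on that segment with $|x-x'|\le2r$, at distance at least $2r$ from the ends of $\tilde I_i$. Then $[x'-r,x'+r]$ lies in a band $I_j$ of $J$.

Split the integrals (2.4) at $x'$ into a near part, $|y-x'|<r$, and a far part.

* For $p\le2$, the far parts for $J$ and $\tilde J$ differ by $\lesssim X^{-36}r^{-3}=X^{-3}$, by (6.4).
* The near parts for $J$ vanish.
* For $p\le1$, the near parts for $\tilde J$ have modulus at most $r\tilde\rho''(x')\le X^{-3}$.

Moving from $x'$ to $x$ changes $\tilde\rho$ and $\tilde\rho'$ by $\lesssim X^{-3}$. Thus
$$|\rho(x')-\tilde\rho(x)|+|\rho'(x')-\tilde\rho'(x)|\lesssim X^{-3}.$$
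So $x'\in Z_j(2\theta)$ and $\tilde\rho(x)\le2\rho(x')$. On the far region $|y-x|\le3|y-x'|$. Since $\tilde L\ge0$, we may discard the near region and obtain
$$\tilde\rho''(x)\ge3^{-4}\big(\rho''(x')-CX^{-3}\big)\gtrsim\rho''(x').$$
This proves (c).

(d) The bands with $\sup_{\tilde Z_i(\theta)}\tilde\kappa\le1/X$ contribute at most $1$ in total. Each $Z_j(2\theta)$ has length at most $128\theta<1/X$, so it meets at most two bands of $\tilde J$. Now apply (c). ∎

**Lemma 6.2.** Suppose $X_0\ge X_*$ and, for all $n$,
$$X_{n+1}\ge2X_n,\qquad w(J_n)\ge1/X_n,\qquad\|J-J_n\|\le X_{n+1}^{-111}.$$
For $1\le t\le X_{n+1}^{20}$, the entries of $e^{-itJ}$ and $e^{-itJ_+}P_c$ differ from those for $J_n$ by $\lesssim1/t$. If also $t\ge X_n^{20}$, then
$$D_J(t)\lesssim\big(1+\Gamma^*(J_n,X_n^{-2})\big)\,t^{-1/3}.$$

*Proof.* Apply Lemma 6.1(b) to $J_m,J_{m+1}$ with $X=X_{m+1}$, and sum over $m\ge n$. The entries converge. In the stated range of $t$, their limits differ from the entries for $J_n$ by $\lesssim1/t$. On the line the limit is $e^{-itJ}$.

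To identify the limit on the half-line, let $f_n=f_{\sigma(J_n)}$ with $h=X_{n+1}^{-73}$. Then $f_n\to1_{\sigma(J)}$ pointwise and boundedly. By (6.2) and (6.3), the limit is $e^{-itJ_+}1_{\sigma(J)}(J_+)$.

Its entries tend to $0$ as $t\to\infty$, because Theorem 1 gives $D_{J_n}(t)\lesssim X_nt^{-1/3}\le t^{1/20-1/3}$ for $t\ge X_n^{20}$. By Wiener's theorem, $J_+$ has no eigenvalue in $\sigma(J)$. Its spectrum outside $\sigma(J)$ is discrete, since cutting the line is a finite-rank perturbation. Hence $1_{\sigma(J)}(J_+)=P_c$.

The last claim follows from (6.1), since $X_n^3t^{-1/2}\le t^{-1/3}$. ∎

### Proof of Theorem 3

(a) Put $Y_n=q_n/w(J_0)\ge2^n$, so that $\|J-J_n\|\le Y_{n+1}^{-\tau}$.

By (3.2), the bands of $J_n$ regarded as $q_{n+1}$-periodic have length at least $c(q_n/q_{n+1})^2w(J_n)$. (Compare [GS] for band-length estimates of this kind.) Hence
$$w(J_{n+1})\ge c(q_n/q_{n+1})^2w(J_n)-4Y_{n+1}^{-\tau}.$$
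Choose an absolute $b\ge2$ with $c\,2^{b-2}\ge2$. For $\tau\ge b+2$, induction gives $w(J_n)\ge Y_n^{-b}$.

Set $X_n=X_*Y_n^b$. Choose an absolute $\tau_1\ge b+2$ with $X_n^{111}\le Y_n^{\tau_1}$ for $n\ge1$, and put $\tau_0=\tau_1^2$. Then Lemma 6.2 applies. It remains to bound
$$B_n=A(J_n)\big(1+\Gamma(J_n,X_n^{-2})\big)$$
when $X_n^{20}\le t$. Times $t\le X_0^{20}$ are absorbed into $C_J$.

We compare $J_n$ with the earliest approximant that is close enough to it. For $n\ge1$, let $n'$ be the least $m$ with $\|J-J_m\|\le Y_n^{-\tau_1}$. Then $n'<n$. Lemma 6.1 applies to the pair $J_{n'},J_n$ with $X=X_n$. Since $2X_n^{-2}\le X_{n'}^{-2}$, it gives $B_n\le C_2B_{n'}$ with $C_2$ absolute. Therefore
$$B_n\le C_2^{d(n)}B_0,$$
where $d(n)$ is the number of steps $n\mapsto n'$ needed to reach $0$.

If $n'\ge1$, minimality gives
$$Y_n^{-\tau_1}<\|J-J_{n'-1}\|.\tag{6.5}$$
The right side is at most $Y_{n'}^{-\tau}$, so $\log Y_{n'}\le\tau^{-1/2}\log Y_n$. Since $Y_n\le t$, we get $d(n)\le2\log\log t/\log\tau+O(1)$. This proves (a).

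(b) Rescale so that $\|J\|<1/2$. The discriminant of $J_n$ changes by $4$ across each band, and its derivative there is at most $e^{C_Jq_n}$. So $w(J_n)\ge e^{-C_Jq_n}$.

After discarding finitely many approximants, the hypothesis of (a) therefore holds with $\tau=\tau_0$, and also $\|J-J_n\|\le e^{-q_{n+1}}$. Now (6.5) gives $q_{n'}\le\tau_1\log Y_n$. While the period is large, two steps reduce it below its logarithm. Hence $d(n)\le2\log^*t+O_J(1)$, which proves (b). ∎

## 7. Proof of Theorem 4

Let $\mathcal P_q$ be the set of real polynomials $\Delta$ of degree $q$, with positive leading coefficient, such that $\Delta^2-4$ has $2q$ simple real zeros. This set is open.

We use the classical inverse theorem ([vM]; see also [Si, §5.13]). Let $\Delta$ belong to $\mathcal P_q$ or be the discriminant of a $q$-periodic operator. Then the $q$-periodic operators with discriminant $\Delta$ correspond bijectively to the data $(\mu_i,\nu_i)_{i<q}$, where $\mu_i\in[\beta_i,\alpha_{i+1}]$ and $\nu_i+\nu_i^{-1}=\Delta(\mu_i)$. Here $\mu_i=\mu_i(0)$, and $\nu_i$ is the Floquet multiplier of the Dirichlet solution at $\mu_i$. It has the following consequence.

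**(∗)** *If polynomials in $\mathcal P_q$ converge to the discriminant of $J$, they are the discriminants of operators converging to $J$.*

Indeed, choose data converging to those of $J$. The resulting operators are uniformly bounded, because their spectra are. Their products $a_1\cdots a_q$ converge to a positive number. Every subsequential limit has the discriminant and data of $J$, and so equals $J$.

If $J$ has discriminant $2\cos\varphi$, its discriminant for the period $Nq$ is the polynomial $2\cos N\varphi$. For $0<\epsilon<1$,
$$\tilde\Delta=2(1-\epsilon^4)^{-1/2}\cos N\varphi\in\mathcal P_{Nq}.\tag{7.1}$$
So by (∗), all gaps can be opened by an arbitrarily small perturbation.

Rescale so that the given periodic operator has norm less than $1/2$. Both constructions produce operators $J_n$ with all gaps open. At each step we fix $q_{n+1}$, then a large $X_{n+1}$, and only then choose $J_{n+1}$, as close to $J_n$ as we wish. We can therefore arrange that:

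* the limit $J$ lies in the given neighbourhood and has $\inf a_n>0$;
* the prescribed rate and the hypotheses of Lemma 6.2 hold;
* every gap of every $J_n$ persists in $\sigma(J)$, so $J$ is not periodic.

### Type (i): open the new gaps away from the front points

For a periodic operator with all gaps open, put
$$\Phi(J)=\sum_xq\max_r|\psi_r(x)|^2\kappa(x),$$
summed over the front points. This is unchanged when the period is replaced by a multiple. Also $\Phi(J)\le\Gamma^*(J,\theta)$ for every $\theta>0$.

Let $x_j$ be the front point in the $j$th band of $J_n$. Choose $N\geq2$ with $N\varphi(x_j)\notin\pi\mathbb Z$ for all $j$; any large prime works. Put $q_{n+1}=Nq_n$. Each $x_j$ is then interior to a band for this period.

As $\theta=X^{-2}\to0$, the interval $Z_j(2\theta)$ shrinks to $x_j$. Fix $X=X_{n+1}$ so large that:

* each $Z_j(2\theta)$ is a compact subset of the interior of that band;
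* $q_{n+1}^2/X\le2^{-n}$;
* $\Gamma^*(J_n,2\theta)$, computed with period $q_{n+1}$, is at most $\Phi(J_n)+2^{-n}$.

Let $\tilde J\to J_n$ through $q_{n+1}$-periodic operators with all gaps open. On $Z_j(2\theta)$, the functions $\tilde\rho$ and $\tilde\psi_r$ converge together with their derivatives. We have $\rho'=\pm2\theta$ at the ends of this interval, and $\tilde\rho'$ is increasing on each band. So eventually $\tilde Z_i(\theta)\subset Z_j(2\theta)$ for the band $\tilde I_i$ containing $x_j$.

The other bands of $\tilde J$ miss all the intervals $Z_j(2\theta)$. By Lemmas 6.1(c) and 3.4, they contribute $\lesssim q_{n+1}^2/X$ to $\Gamma^*(\tilde J,\theta)$. We can therefore choose $J_{n+1}$ with
$$\Phi(J_{n+1})\le\Gamma^*(J_{n+1},X_{n+1}^{-2})\le\Phi(J_n)+C2^{-n}.$$
These quantities stay bounded, and Lemma 6.2 gives (i).

### Type (ii): open the new gaps at the front points

Start with $q_0\ge3$ and one front point of $J_0$, of level $s$. Suppose inductively that $J_n$ has $m=2^n$ front points $x_1,\dots,x_m$ of level $s$, and period $q\ge3m$.

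By Hermite interpolation, the values of $\Delta,\Delta',\Delta''$ at the $x_i$ can be varied independently, by adding a polynomial of degree less than $3m$. Since $|\Delta(x_i)|<2$, the values of $\varphi,\rho,\rho'$ at the $x_i$ are analytic local coordinates for this family.

*Preparation.* Change the values $\varphi(x_i)$ slightly, keeping $\rho(x_i)=s$ and $\rho'(x_i)=0$, so that $N\varphi(x_i)\in\pi\mathbb Z$ for all $i$ and some $N\ge2$. By (∗), the operator and the numbers $\kappa(x_i)$ change as little as we wish. We call the adjusted operator $J_n$, and put $q_{n+1}=Nq$.

*Splitting.* For $y,z\in\mathbb R^m$, perturb $\Delta$ so that each $\varphi(x_i)$ is unchanged and
$$\rho(x_i)=s+\epsilon^2y_i,\qquad\rho'(x_i)=\epsilon z_i .$$
Define $\tilde\Delta$ from the perturbed polynomial by (7.1). Its density is
$$\tilde\rho=\rho\,\Big(1-\frac{\epsilon^4}{\sin^2N\varphi}\Big)^{-1/2}.$$
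For $\xi\ne0$, put $F_i(\xi)=\epsilon^{-2}(\tilde\rho(x_i+\epsilon\xi)-s)$. This extends analytically in $(\epsilon,y,z,\xi)$ to $\epsilon=0$, where
$$F_i(\xi)=y_i+z_i\xi+\lambda_i\xi^2+\eta\,\xi^{-2},\qquad\lambda_i=\frac{\rho''(x_i)}2,\qquad\eta=\frac1{2N^2q^2s}.$$
When $z_i=0$ and $y_i=-2\sqrt{\lambda_i\eta}$, this function has double zeros at $\xi_i^\pm=\pm(\eta/\lambda_i)^{1/4}$. At these points $F_i''=8\lambda_i=4\rho''(x_i)$.

Consider the $4m$ equations $F_i(\xi_i^\pm)=F_i'(\xi_i^\pm)=0$ in the unknowns $y_i,z_i,\xi_i^\pm$. At this solution the Jacobian is block triangular. Its diagonal blocks are
$$\begin{pmatrix}1&\xi_i^+\\1&\xi_i^-\end{pmatrix}\quad\text{and}\quad8\lambda_i\,\mathrm{Id},$$
and they are invertible. The implicit function theorem solves the equations for all small $\epsilon>0$.

Thus $\tilde\Delta$ has $2m$ front points $x_i^\pm$ of exactly the same level $s$. As $\epsilon\to0$ we have $\tilde\rho''(x_i^\pm)\to4\rho''(x_i)$. Consequently
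$$\sum_{i,\pm}\tilde\kappa(x_i^\pm)\longrightarrow2\cdot4^{-1/3}\sum_i\kappa(x_i)=2^{1/3}\sum_i\kappa(x_i).$$
By (∗), $\tilde\Delta$ is the discriminant of an operator $J_{n+1}$ arbitrarily close to $J_n$. Also $Nq\ge6m$, so the induction continues.

Since $2^{1/3}>6/5$, we can arrange that $\sum_i\kappa(x_i)\ge c(6/5)^n$ at stage $n$. The level $s$ is fixed and the coefficients $a_0$ are bounded. So Lemma 5.1 gives a time $t_n\ge n+1$ at which both norms in (ii), for $J_n$, are at least $c'(6/5)^nt_n^{-1/3}$. Here $c,c'>0$ do not depend on $n$.

We fix $t_n$ after the preparation step, and take $X_{n+1}^{20}\ge t_n$ before choosing $\epsilon$. By Lemma 6.2, passing from $J_n$ to $J$ changes both norms at time $t_n$ by $\lesssim1/t_n$. This proves (ii). ∎

## References

[BDFY] A. Black, D. Damanik, J. Fillman, G. Young, *Dispersive estimates for limit-periodic Schrödinger operators*, arXiv:2611.31497.

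[BZ] D. Bambusi, Z. Zhao, *Dispersive estimate for quasi-periodic Schrödinger operators on 1-d lattices*, Adv. Math. 366 (2020), 107071.

[DFY] D. Damanik, J. Fillman, G. Young, *Optimal dispersion for discrete periodic Schrödinger operators*, arXiv:2505.14475.

[EKT] I. Egorova, E. Kopylova, G. Teschl, *Dispersion estimates for one-dimensional discrete Schrödinger and wave equations*, J. Spectr. Theory 5 (2015), 663–696.

[GS] M. Gomez Solis, *A note on the a.c. spectrum of limit-periodic Jacobi matrices*, arXiv:2610.19416.

[KSW] R. Kassem, A. Sagiv, M. I. Weinstein, *Dispersive decay bounds for the SSH model on the half-line*, arXiv:2605.08372.

[Si] B. Simon, *Szegő's Theorem and Its Descendants*, Princeton University Press, 2011.

[SKW] A. Sagiv, R. Kassem, M. I. Weinstein, *Dispersive decay estimates for periodic Jacobi operators on the half-line*, arXiv:2505.14498.

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

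[Te] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, American Mathematical Society, 2000.

[vM] P. van Moerbeke, *The spectrum of Jacobi matrices*, Invent. Math. 37 (1976), 45–81.
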